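\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.55cm]{geometry}
\usepackage{amsmath,amssymb,bm,booktabs}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dg}{\mathcal D}
\newcommand{\ep}{\widehat\sigma}
\newcommand{\Iflow}{\dot{\mathcal I}}
\allowdisplaybreaks[2]
\title{\bfseries Closed walks determine the onset of entropy production in networks of forward-looking agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Agents whose instantaneous incentives derive from a common potential can still break detailed balance when each minimizes its own future cost. For two agents with unequal self-anchoring, Dey found that the asymmetry of the feedback Nash drift begins at order $\tau^5$ in the planning timescale $\tau$. We show that this law belongs to an infinite hierarchy. Consider equally anchored agents on any connected, symmetrically weighted network, and let $m$ be the shortest length at which the weight of closed walks differs between agents. The drift asymmetry then begins at order $\tau^{2m-1}$, with an explicit Catalan-number coefficient, and the normalized entropy production scales as $\tau^{4m-4}$. Every $m\ge2$ occurs. A reversible equilibrium exists at every $\tau$ if and only if the network is walk-regular; on other networks none exists at short foresight. On regular graphs, unequal anchoring produces asymmetry at fifth or seventh order, except possibly at one interaction strength. We also treat the two-agent game at arbitrary $\tau$. Its stabilizing linear equilibrium is unique. In reciprocal coordination the asymmetry obeys a fifth-order lower bound at all $\tau$, and the weakly anchored agent always tracks its partner. In conformist--contrarian coupling the normalized entropy production decreases strictly with $\tau$ for all anchoring strengths. All results are analytical.
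\end{abstract}

\section{Introduction}
A linear stochastic system with isotropic noise carries a stationary probability current exactly when its drift matrix is asymmetric. Given that matrix, the entropy production and information flows are known \cite{godreche,horowitz,loos}, and entropy production on networks with prescribed nonreciprocal couplings has been related to directed walks \cite{chotibut}. When the degrees of freedom are optimizing agents, the drift must first be obtained from a game. Stationary mean-field games with quadratic or entropic control costs obey detailed balance (see Ref.~\cite{hiura} and references therein). With finitely many players, however, a potential for the instantaneous costs need not extend to the feedback game \cite{hosseinirad}.

Dey \cite{dey} quantified the resulting irreversibility in a two-agent linear--quadratic (LQ) game. For reciprocal coordination with unequal self-anchoring, he obtained a drift asymmetry of order $\tau^5$ and a normalized entropy production of order $\tau^8$. He explained the delay through the unequal persistence of the partners' fluctuations. For a conformist coupled to a contrarian, he showed that normalized entropy production initially decreases with $\tau$, and he compared its two limits for equal anchoring. At intermediate $\tau$, the behavior of unequally anchored agents was studied numerically on a selected branch. Uniqueness of the equilibrium and global monotonicity were left open. Uniqueness cannot be assumed, because LQ games may have several feedback equilibria \cite{weeren}.

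The network version of the coordination cost has been studied on finite horizons. Lacker and Soret \cite{lacker} found that on vertex-transitive graphs the equilibrium feedback is a function of the graph Laplacian. Hu, Long, and Zhou \cite{hu} included running costs and constructed equilibria on general graphs under a smallness condition independent of the number of players. Catalan numbers, which enter below, also arise in LQ games on directed chains \cite{feng}. To our knowledge, these works do not determine when or how the feedback loses its symmetry.

We ask which networks of forward-looking agents remain reversible, and at what order in $\tau$ the others become irreversible. We first eliminate the value functions and obtain one closed equation for the drift. Its expansion can be controlled to all orders, and gives the onset law~\eqref{eq:main} and the classification of Sec.~\ref{sec:class}. The fifth-order law of Ref.~\cite{dey} is recovered as a special case in Sec.~\ref{sec:unequal}. Sections~\ref{sec:two} and~\ref{sec:cc} then settle the two open questions for two agents, within the class of linear feedback equilibria.

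\section{Network model and feedback Nash equilibrium}
\subsection{Dynamics, costs, and assumptions}
Each of $N$ agents controls a scalar state,
\begin{equation}
 dx_i=u_i\,dt+\sqrt{2D}\,d\mathcal W_i ,
\end{equation}
with independent Wiener processes $\mathcal W_i$. Agent $i$ observes all states and minimizes
\begin{equation}
 \mathbb E\int_0^\infty e^{-\rho t}\Big[\frac a2\Big(x_i-\sum_jW_{ij}x_j\Big)^2+\frac{b_i}2x_i^2+\frac r2u_i^2\Big]dt,
 \qquad \tau\equiv\rho^{-1},
 \label{eq:cost}
\end{equation}
where $a,b_i,r>0$ and $W_{ii}=0$. Preferred states are set to zero, since they only shift the stationary mean \cite{dey}. We measure time in units of $\sqrt{r/a}$ and cost in units of $a$. This sets $a=r=1$ and replaces $b_i$ by $\beta_i=b_i/a$. Write
\begin{equation}
 L=I-W,\qquad \beta=\operatorname{diag}(\beta_i),\qquad K=L+\beta,\qquad \mu_i=\beta_i+\rho^2/4 .
\end{equation}

\emph{Reciprocal coordination} means that $W$ is symmetric, its nonzero entries form a connected graph, and its operator norm satisfies $\|W\|\le1$. Then $0\preceq L\preceq2I$, and the instantaneous incentives derive from the potential $\bm x^TK\bm x/2$. On a $d$-regular graph we take $W$ to be the adjacency matrix divided by $d$, so that each agent tries to match the average of its neighbors. The games of Ref.~\cite{dey} have $N=2$, $W_{12}=1$, and $W_{21}=s$, with $s=+1$ for reciprocal coordination and $s=-1$ for \emph{conformist--contrarian coupling}.

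\subsection{A closed equation for the drift}
Let $E_i=\bm e_i\bm e_i^T$. Value functions $\bm x^TP_i\bm x/2+\text{const}$, with $P_i$ real symmetric, give controls $u_i=-\bm e_i^TP_i\bm x$ and an Ornstein--Uhlenbeck drift $-B\bm x$. With $M=B+\rho I/2$, the coupled Riccati equations read
\begin{equation}
 M^TP_i+P_iM=L^TE_iL+\beta_iE_i+B^TE_iB,\qquad \bm e_i^TB=\bm e_i^TP_i .
 \label{eq:riccati}
\end{equation}
As in Ref.~\cite{dey}, an \emph{equilibrium} is a solution for which $B$ is positive stable, meaning that its eigenvalues have positive real part. These solutions are the stabilizing linear feedback Nash equilibria \cite{engwerda}. All uniqueness statements refer to this class.

Let $\Dg(F)$ denote the diagonal part of a matrix $F$, and define
\begin{equation}
 T=e^{-Mt},\qquad Z=M^2-\tfrac14\rho^2I=\rho B+B^2,\qquad Y=Z-K .
\end{equation}
Whenever $M$ is positive stable, the first equation in~\eqref{eq:riccati} has the unique solution
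\[
 P_i=\int_0^\infty T^T(L^TE_iL+\beta_iE_i+B^TE_iB)\,T\,dt\succeq0 .
\]
Taking row $i$ of each $P_i$ turns the second equation into
\[
 B=\int_0^\infty\big[\Dg(LT)L+\Dg(T)\beta+\Dg(BT)B\big]T\,dt .
\]
Since $\frac{d}{dt}[\Dg(T)BT]=-\Dg(BT)BT-\Dg(T)ZT$, the last term integrates to $B-\int_0^\infty\Dg(T)ZT\,dt$. Using $\Dg(LT)=\Dg(T)-\Dg(WT)$, we find that Eq.~\eqref{eq:riccati} is equivalent to
\begin{equation}
 \int_0^\infty\big[\Dg(T)\,Y+\Dg(WT)\,L\big]T\,dt=0 .
 \label{eq:closed}
\end{equation}
This is a relative of Kalman's return-difference identity \cite{kalman}, written for all agents at once. Apply it to an eigenvector, $M\bm v=\lambda\bm v$, and set $R=(\lambda I+M)^{-1}$. Provided $R_{ii}\ne0$,
\begin{equation}
 (\lambda^2-\mu_i)v_i=(1-\xi_i)(L\bm v)_i,\qquad \xi_i\equiv\frac{(WR)_{ii}}{R_{ii}} .
 \label{eq:mode}
\end{equation}

\subsection{The short-foresight branch}\label{sec:branch}
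Let $C_n=\frac1{n+1}\binom{2n}{n}=1,1,2,5,14,\dots$ be the Catalan numbers, $n\ge0$. For $\tau^2|z|<1/4$,
\begin{equation}
 \lambda(z)\equiv\sqrt{\rho^2/4+z}=\frac\rho2+\tau\sum_{n\ge0}C_n(-\tau^2)^nz^{n+1}.
 \label{eq:sqrt}
\end{equation}
For two such arguments,
\[
 \int_0^\infty e^{-\lambda(z)t}e^{-\lambda(z')t}dt=\frac{\lambda(z)-\lambda(z')}{z-z'}
 =\tau\sum_{j,k\ge0}C_{j+k}(-\tau^2)^{j+k}z^jz'^k .
\]
Equation~\eqref{eq:closed} is bilinear in its two factors $T$, and $M=\lambda(Z)$. When $\tau^2\|Z\|<1/4$ we may therefore apply this identity, with $z$ standing for $Z$ inside $\Dg$ and $z'$ for $Z$ outside. Because $\Dg(W)=0$, the term $j=k=0$ is just $Y$. Hence
\begin{equation}
 Y=-\sum_{n\ge1}C_n(-\tau^2)^n\sum_{j+k=n}\big[\Dg(Z^j)\,Y+\Dg(WZ^j)\,L\big]Z^k,\qquad Z=K+Y .
 \label{eq:series}
\end{equation}

On any fixed ball of matrices $Y$ centered at zero, the right-hand side and its derivative are $O(\tau^2)$. For small $\tau$ it is thus a contraction. Its unique fixed point is a convergent series $Y=\sum_{n\ge1}Y_n\tau^{2n}$, which we call the \emph{short-foresight branch}. By Eq.~\eqref{eq:sqrt},
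\begin{equation}
 B=\tau K+O(\tau^3),\qquad
 \Delta\equiv B-B^T=\tau(Y-Y^T)+O(\tau^3\|Y-Y^T\|)
 \label{eq:YtoB}
\end{equation}
in reciprocal coordination. Since $K\succ0$, this branch is an equilibrium for small $\tau$.

\section{Stationary current, entropy production, and information flow}
The stationary density $P_{\rm st}$ is Gaussian, with covariance determined by $B\Sigma+\Sigma B^T=2DI$. Its current is $\bm J=-\Omega\Sigma^{-1}\bm xP_{\rm st}$, where $\Omega=B\Sigma-DI$ is antisymmetric. Evaluating $B\Sigma B^T$ in two ways gives
\begin{equation}
 B\Omega+\Omega B^T=D\Delta .
 \label{eq:omega}
\end{equation}
For states that are even under time reversal, the entropy-production rate \cite{godreche} is
\begin{equation}
 \sigma=\frac1D\tr(\Omega^T\Omega\Sigma^{-1})=\frac1{2D}\tr(\Omega^T\Delta),
 \label{eq:sigma}
\end{equation}
where the second form uses $\Omega\Sigma^{-1}=B-D\Sigma^{-1}$. Thus $\sigma=0$ exactly when $\Delta=0$, and we call such an equilibrium \emph{reversible}. Following Ref.~\cite{dey}, we normalize by the relaxation rate, $\ep=\sigma/\tr B$. For $N=2$ one has $\Omega_{12}=D\Delta_{12}/\tr B$ and $\ep=(\Delta_{12}/\tr B)^2$.

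Suppose that $\Delta=\tau^n\mathcal A+O(\tau^{n+2})$ on the short-foresight branch, with $\mathcal A\ne0$. Let $K$ have orthonormal eigenvectors $\bm v_k$ and eigenvalues $\kappa_k>0$. Solving Eq.~\eqref{eq:omega} in this basis yields
\begin{equation}
 \ep=\frac{\tau^{2n-2}}{2\tr K}\sum_{k,l}\frac{(\bm v_k^T\mathcal A\bm v_l)^2}{\kappa_k+\kappa_l}+O(\tau^{2n}),
 \label{eq:epscale}
\end{equation}
with a strictly positive coefficient.

The motion of $x_i$ builds mutual information with the other states at the rate \cite{horowitz,loos}
\begin{equation}
 \Iflow_i=\int J_i\,\partial_i\ln\frac{P_{\rm st}(\bm x)}{P_{\rm st}(x_i)P_{\rm st}(\bm x_{-i})}\,d\bm x=(\Omega\Sigma^{-1})_{ii}.
 \label{eq:info}
\end{equation}
The last equality follows because the logarithmic derivative is $x_i/\Sigma_{ii}-(\Sigma^{-1}\bm x)_i$ and $\Omega_{ii}=0$. The flows sum to zero, and $\Iflow_i>0$ means that agent $i$ tracks the others.

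\section{Reciprocal coordination: a hierarchy of onset laws}
\subsection{Equal anchoring: expansion to all orders}\label{sec:hier}
The entry $(W^n)_{ii}$ is the total weight of closed walks of length $n$ that start at $i$. The network is \emph{walk-regular} \cite{godsil} if this weight is independent of $i$ for every $n$. Otherwise define
\[
 m=\min\{n:\ (W^n)_{ii}\text{ depends on }i\}\ge2 .
\]

\emph{Onset law.} If all $\beta_i$ are equal and the network is not walk-regular, then on the short-foresight branch
\begin{equation}
 \boxed{\;B_{ij}-B_{ji}=C_{m-1}\,W_{ij}\big[(W^m)_{ii}-(W^m)_{jj}\big]\,\tau^{2m-1}+O(\tau^{2m+1}).\;}
 \label{eq:main}
\end{equation}
In the original units the coefficient carries a factor $(a/r)^m$. Connectedness guarantees that it is nonzero on some edge. Equation~\eqref{eq:epscale} therefore gives $\ep\propto\tau^{4m-4}$ and $\sigma\propto\tau^{4m-3}$.

\emph{Derivation.} We show by induction that, for $1\le n\le m-1$,
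\begin{equation}
 Y_n=\pi_n(W)-C_n\Dg(W^{n+1})L,\qquad \deg\pi_n\le n,
 \label{eq:induct}
\end{equation}
where $\pi_n$ is a polynomial with scalar coefficients. Assume this for all indices $l<n$. Since $l+1<m$, each such $Y_l$ is a polynomial in $W$ of degree at most $l$. The matrix $K$ is a scalar minus $W$. Hence the coefficient $[Z^j]_l$ of $\tau^{2l}$ in $Z^j$ is a polynomial in $W$. Its degree is at most $j$ for $l=0$, and at most $j+l-1$ for $1\le l<n$.

Two kinds of term in Eq.~\eqref{eq:series} contribute to $Y_n$. The first is
\[
 \Dg([Z^j]_l)\,Y_{l''}\,[Z^k]_{l'},\qquad j+k+l+l'+l''=n,\quad l''\ge1,\quad j+k\ge1 .
\]
The polynomial inside $\Dg$ has degree below $n$, so its diagonal is scalar. The remaining factors have degree at most $l''+k+l'\le n$. The second kind is
\[
 \Dg(W[Z^j]_l)\,L\,[Z^k]_{l'},\qquad j+k+l+l'=n,\quad j\ge1 .
\]
The factors outside $\Dg$ have degree at most $1+k+l'\le n$. The polynomial inside has degree at most $n<m$, and hence a scalar diagonal, unless $j=n$. That single exception contributes $-C_n(-1)^n\Dg(WK^n)L$. Since $WK^n$ has leading term $(-1)^nW^{n+1}$, Eq.~\eqref{eq:induct} follows.

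Polynomials in $W$ are symmetric. Thus $Y_1,\dots,Y_{m-2}$ are symmetric, and
\[
 Y_{m-1}-Y_{m-1}^T=C_{m-1}[\Dg(W^m),W].
\]
Equation~\eqref{eq:YtoB} now gives Eq.~\eqref{eq:main}.

\emph{Every exponent occurs.} A path of three agents with equal weights has $m=2$. For larger $m$, consider a $d$-regular graph whose shortest cycles have length $m$, and let $n_i$ count those through $i$. Closed walks of length below $m$ are as numerous as on the $d$-regular tree. At length $m$ there are $2n_i$ more. On each edge,
\begin{equation}
 \Delta_{ij}=\frac{2C_{m-1}}{d^{m+1}}\,(n_i-n_j)\,\tau^{2m-1}+O(\tau^{2m+1}).
\end{equation}
To make $n_i$ nonconstant, start from a connected cubic graph with no cycle of length $m$ or less; such graphs exist for every $m$ \cite{erdos}. Delete an edge lying on a cycle, and take $m$ copies of the result. Add two $m$-cycles, and join their $k$th vertices to the two ends of the deleted edge in the $k$th copy. The new graph is connected and cubic. Every other cycle lies within a copy or crosses one, and so is longer than $m$. Hence $n_i=1$ on the added cycles and $n_i=0$ elsewhere. Identical agents with three neighbors each can therefore realize any of the laws $\ep\propto\tau^8,\tau^{12},\tau^{16},\dots$

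\subsection{Which networks obey detailed balance}\label{sec:class}
\emph{Classification.} For equal anchoring, the following statements are equivalent:
\begin{enumerate}
\item[(i)] the network is walk-regular;
\item[(ii)] a reversible equilibrium exists for every $\tau>0$;
\item[(iii)] reversible equilibria exist along some sequence $\tau\to0$.
\end{enumerate}
No choice of branch is involved in (ii) or (iii). Clearly (ii) implies (iii).

\emph{(i) implies (ii).} As in the transitive case \cite{lacker}, we seek a feedback that is a function of $L$. Let $\ell_k\in[0,2]$ be the distinct eigenvalues of $L$, with spectral projectors $\mathsf P_k$. The projectors are polynomials in $W$, so $\Dg(\mathsf P_k)=\nu_kI$ with $\nu_k>0$. For $M=\sum_k\lambda_k\mathsf P_k$ with $\lambda_k>0$, Eq.~\eqref{eq:closed} is equivalent to Eq.~\eqref{eq:mode} on each eigenspace. With $\mu$ the common value of $\mu_i$, this reads
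\begin{equation}
 \lambda_k=\sqrt{\mu+\ell_k\bar\ell_k},\qquad
 \bar\ell_k=\frac{\sum_n\nu_n\ell_n/(\lambda_k+\lambda_n)}{\sum_n\nu_n/(\lambda_k+\lambda_n)}\in(0,2].
 \label{eq:wr}
\end{equation}
If every $\ln\lambda_n$ changes by at most $\delta$, then $\ln\bar\ell_k$ changes by at most $2\delta$. Since $\ell_k\bar\ell_k\le4$, the logarithm of the square root changes by at most $4\delta/(4+\mu)$. Equation~\eqref{eq:wr} is thus a contraction in the variables $\ln\lambda_k$, for every $\tau$. Its solution satisfies $\lambda_k\ge\sqrt\mu>\rho/2$, so $B$ is symmetric and positive definite.

\emph{(iii) implies (i).} Take any reversible equilibrium, allowing unequal anchoring for the moment. Then $B\succ0$ and $Z\succ0$. Let $\lambda$ be the largest eigenvalue of $M$. We have $I/(2\lambda)\preceq R\preceq I/\lambda$, so $|\xi_i|\le2$. Equation~\eqref{eq:mode} and $\|L\|\le2$ then give $\lambda^2\le\max_i\mu_i+6$, that is,
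\[
 \|Z\|\le\max_i\beta_i+6 .
\]
This bound is independent of $\tau$. By Sec.~\ref{sec:branch}, \emph{every reversible equilibrium at sufficiently small $\tau$ lies on the short-foresight branch}. If the network is not walk-regular, Eq.~\eqref{eq:main} shows that this branch is irreversible for all small $\tau$, which excludes (iii).

Walk-regular graphs include all vertex-transitive and all distance-regular graphs \cite{godsil}. Detailed balance thus requires the agents to have the same closed-walk weights, whether or not a symmetry maps one agent to another.

\subsection{Unequal anchoring}\label{sec:unequal}
For arbitrary $\beta_i$, the first three orders of Eq.~\eqref{eq:series} are evaluated in Appendix~\ref{app:orders}. The first gives
\begin{equation}
 \Delta_{ij}=W_{ij}\big[(W^2)_{ii}-(W^2)_{jj}\big]\tau^3+O(\tau^5).
 \label{eq:o3}
\end{equation}
If $(W^2)_{ii}=q$ for all $i$, the second gives
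\begin{equation}
 \Delta_{ij}=-2W_{ij}(h_i-h_j)\,\tau^5+O(\tau^7),\qquad h_i\equiv(WKW)_{ii}.
 \label{eq:o5}
\end{equation}
If $h_i$ is also constant, the third gives, for pairs with $W_{ij}=0$,
\begin{equation}
 \Delta_{ij}=q\,(\beta_i-\beta_j)(W^2)_{ij}\,\tau^7+O(\tau^9).
 \label{eq:o7}
\end{equation}
For two agents, $h_1=1+\beta_2$ and $h_2=1+\beta_1$. Equation~\eqref{eq:o5} becomes $\Delta_{12}=2(\beta_1-\beta_2)\tau^5+O(\tau^7)$, the law of Ref.~\cite{dey}.

\emph{Regular graphs.} On a connected $d$-regular graph with unequal anchoring strengths $b_i$, the asymmetry begins at order $\tau^5$ or $\tau^7$, for all but at most one value of $a$. There is no exceptional value if all vertices lie on the same number of triangles.

To see this, let $t_i$ count the triangles through $i$. Then $q=1/d$ and
\[
 h_i=\frac1d+\frac1{d^2}\sum_{l\sim i}\beta_l-\frac{2t_i}{d^3}.
\]
Fix an edge $ij$ with $b_i\ne b_j$, and suppose that the fifth and seventh orders both vanish. By Eq.~\eqref{eq:o7}, agents at distance two are equally anchored. A neighbor of $i$ that is not a neighbor of $j$ is either $j$ itself or at distance two from $j$, so its anchoring strength is $b_j$. The same holds with $i$ and $j$ exchanged. By regularity, these two sets of neighbors have the same size $n_{ij}\ge1$. The condition $h_i=h_j$ becomes
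\[
 d\,n_{ij}(b_j-b_i)=2a(t_i-t_j).
\]
This is impossible if $t_i=t_j$, and otherwise determines $a$.

The seventh order does occur. On a ring with the repeating pattern $b,b,b',b'$, where $b\ne b'$, all $h_i$ agree but Eq.~\eqref{eq:o7} is nonzero. Together with Sec.~\ref{sec:class}, these results give the following classification of regular graphs, apart from the possible exceptional value of $a$.
\begin{center}
\begin{tabular}{llll}
\toprule
Anchoring & Graph & Onset of $\Delta$ & Onset of $\ep$\\
\midrule
equal & walk-regular & none & none\\
equal & not walk-regular & $\tau^{2m-1}$, $m\ge3$ & $\tau^{4m-4}$\\
unequal & $h_i$ nonconstant & $\tau^5$ & $\tau^8$\\
unequal & $h_i$ constant & $\tau^7$ & $\tau^{12}$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Physical origin and direction of the current}
In Eq.~\eqref{eq:mode}, $R_{ji}$ is a discounted response of $x_j$ to a displacement of $x_i$. The ratio $\xi_i$ therefore measures how far the target $\sum_jW_{ij}x_j$ follows agent $i$. Anticipating this, the agent acts as if its interaction strength were multiplied by $1-\xi_i$. Its displacement returns to it along closed walks, and each further step in a walk contributes a factor $\tau^2$. The agents remain equivalent until the expansion reaches a walk length that distinguishes them. This extends the persistence mechanism of Ref.~\cite{dey} to all orders.

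The direction of the current follows from the form of the leading term. Equation~\eqref{eq:main} can be written $\Delta\simeq-[\Xi,\tau K]$, with $\Xi=C_{m-1}\tau^{2m-2}\Dg(W^m)$. Equations~\eqref{eq:o3} and~\eqref{eq:o5} have the same form, with $\Xi=\tau^2\Dg(W^2)$ and $\Xi=-2\tau^4\Dg(WKW)$. In each case, Eq.~\eqref{eq:sigma} gives
\[
 \sigma\simeq\frac{\tau}{2D}\tr(\Omega[\Xi,K])=-\frac\tau D\tr(\Xi\Omega K),
\]
with relative error $O(\tau^2)$. Since $D\Sigma^{-1}=\tau K+O(\tau^3)$, Eq.~\eqref{eq:info} yields
\begin{equation}
 \sum_i\Xi_{ii}\,\Iflow_i=-\sigma\,[1+O(\tau^2)].
\end{equation}
The flows sum to zero, so they are negatively correlated with $\Xi_{ii}$ across the network. For equal anchoring, the agents with less closed-walk weight are, in this aggregate sense, the ones that track the others.

\subsection{Finite-foresight behavior on networks}\label{sec:finite}
For a common anchoring strength $\beta_i=\beta_0$, define $\varepsilon=(\rho^2+4+4\beta_0)^{-1}$. Appendix~\ref{app:range} shows that the short-foresight branch continues as an analytic family of equilibria throughout $\varepsilon\le1/16$. On any network that is not walk-regular,
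\begin{equation}
 \Big\|Z-Z^T-C_{m-1}\varepsilon^{m-1}[\Dg(W^m),W]\Big\|\le\frac32\,\frac{(16\varepsilon)^m}{1-16\varepsilon},
 \qquad \varepsilon<\frac1{16}.
 \label{eq:uniform}
\end{equation}
Neither the range nor the error bound depends on $N$. For $\beta_0\ge3$, the range $\varepsilon\le1/16$ contains every $\tau$. The matrix $Z-Z^T$ is analytic on a neighborhood of $[0,1/16]$ and is not identically zero. It vanishes whenever $\Delta$ does, so the branch is irreversible at all but finitely many $\tau$ in this range.

Such exceptional timescales can exist. Take five equally anchored agents in two groups, $\{1,2\}$ and $\{3,4,5\}$. Give weight $0$ within the pair, $w'=1/5$ within the triple, and $w$ between the groups. By symmetry, $\Delta$ is determined by $\Delta_{13}$. At $w=\sqrt2\,w'$, the diagonal of $W^2$ is constant and $(W^3)_{11}-(W^3)_{33}=-6w'^3$. Hence $\Delta_{13}<0$ at some small $\tau_1$. A slight increase of $w$ preserves this inequality, but makes $(W^2)_{11}-(W^2)_{33}=w^2-2w'^2$ positive. Then $\Delta_{13}>0$ as $\tau\to0$, and the current reverses at some $\tau<\tau_1$.

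\subsection{Two agents at arbitrary foresight}\label{sec:two}
For $N=2$ no restriction on $\tau$ is needed. For either sign $s$, and with $j\ne i$, write
\[
 M=\begin{pmatrix}\alpha_1&-g_1\\-sg_2&\alpha_2\end{pmatrix},\qquad
 \Gamma_i=(P_i)_{jj},\qquad p=g_1g_2,\qquad S=\alpha_1+\alpha_2 .
\]
The six entries of Eq.~\eqref{eq:riccati} are
\begin{equation}
 \alpha_i^2=1+\mu_i-2sp,\qquad 2\alpha_j\Gamma_i=1-g_i^2,\qquad Sg_i+s\Gamma_ig_j=1 .
 \label{eq:six}
\end{equation}
At an equilibrium $P_i\succeq0$, so $\alpha_i>0$, $\Gamma_i\ge0$, and $|g_i|\le1$. Suppose that $g_i\le0$. Then $s\Gamma_ig_j\ge1$, which forces $sp\le0$, $\alpha_j>1$, and $\Gamma_i<1/2$. This contradicts $|g_j|\le1$. Therefore $0<g_i\le1$. Eliminating $\Gamma_i$ gives
\begin{equation}
 X_ig_i+sg_j=2\alpha_j,\qquad X_i\equiv2\alpha_jS-sp .
 \label{eq:linear}
\end{equation}

Now set $s=+1$. Appendix~\ref{app:unique} reduces these equations to a strictly monotone equation for $p$. It proves that \emph{there is exactly one equilibrium for all $\beta_1,\beta_2,\tau>0$}.

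\emph{The fifth-order law at all $\tau$.} From $P_i\succeq0$ we have $\alpha_i\Gamma_i\ge g_i^2$. Multiplying these two inequalities gives
\[
 4p^2\le(1-g_1^2)(1-g_2^2)\le(1-p)^2 .
\]
Thus $p\le1/3$, $\alpha_i^2>1/3$, and $X_i>1$. Solving Eq.~\eqref{eq:linear} for $g_2-g_1$, and using $\alpha_1-\alpha_2=(\beta_1-\beta_2)/S$, we obtain
\begin{equation}
 \Delta_{12}=\frac{2(1-p)}{S\,(X_1X_2-1)}\,(\beta_1-\beta_2).
 \label{eq:exact}
\end{equation}
The prefactor is positive. Moreover, $X_1X_2\le S^4$ and $S^2\le\rho^2+4+2\beta_1+2\beta_2$. For $\beta_1\ne\beta_2$ and every $\tau>0$, it follows that
\begin{equation}
 \frac{\Delta_{12}}{\beta_1-\beta_2}\ge\frac43\,\frac{\tau^5}{[1+(4+2\beta_1+2\beta_2)\tau^2]^{5/2}} .
 \label{eq:lower}
\end{equation}
The two-agent dynamics are therefore reversible exactly when $b_1=b_2$, and otherwise the current never changes direction.

Since $B_{12}$ and $B_{21}$ are negative, $e^{-Bt}$ has positive entries for $t>0$, and so $\Sigma_{12}>0$. Equation~\eqref{eq:info} gives $\Iflow_1=-\Omega_{12}\Sigma_{12}/\det\Sigma$, which has the sign of $b_2-b_1$. The weakly anchored agent tracks its partner at every $\tau$.

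\emph{Maximum at finite foresight.} The solution depends on $\rho$ only through $\mu_1$ and $\mu_2$, and does so analytically. Thus $\Delta_{12}$ and $S$ are analytic in $\rho^2$ near zero, whereas $\tr B=S-\rho$. For $\beta_1\ne\beta_2$,
\begin{equation}
 \ep=\ep_\infty\Big[1+\frac{2}{S_\infty\tau}+O(\tau^{-2})\Big],\qquad \ep_\infty>0,
\end{equation}
where the subscript denotes $\tau\to\infty$. Hence $\ep$ starts from zero and approaches its plateau from above. It attains its maximum at a finite $\tau$ for every unequal pair of anchoring strengths, as observed numerically for particular values in Ref.~\cite{dey}.

\section{Conformist--contrarian coupling: monotone suppression of normalized entropy production}\label{sec:cc}
For $s=-1$ and all $\beta_1,\beta_2>0$, we show that \emph{the equilibrium is unique and $\ep$ is strictly decreasing on $0<\tau<\infty$}.

\subsection{Existence and uniqueness}
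Set $\omega=\rho^2/4+2p$, so that $\alpha_i^2=1+\beta_i+\omega$. Regard $\omega\ge0$ and $p\in[0,1]$ as independent variables. Equation~\eqref{eq:linear} becomes
\[
 g_i=f_i+\frac{g_j}{X_i},\qquad f_i=\Big(S+\frac{p}{2\alpha_j}\Big)^{-1}\le\frac12,\qquad X_i\ge4 .
\]
Both $1/X_i$ and $f_i$ have negative partial derivatives in $p$ and $\omega$. For $\partial_\omega f_i$ this follows from $p<2\alpha_j^2$. The solution
\[
 g_i=\frac{f_i+f_j/X_i}{1-1/(X_1X_2)}\in(0,2/3]
\]
therefore has negative partial derivatives as well. Consequently $p=g_1g_2$ has a unique root $p(\omega)\in(0,1)$, and $p'(\omega)<0$.

The remaining condition is $\omega-2p(\omega)=\rho^2/4$. Its left-hand side starts below zero and has slope greater than one. There is thus exactly one solution for each $\rho$, and
\begin{equation}
 0<\omega'\equiv\frac{d\omega}{d\rho}\le\frac\rho2 .
 \label{eq:omegaprime}
\end{equation}
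The drift is positive stable because $B_{ii}=\alpha_i-\rho/2>0$ and $B_{12}B_{21}=-p<0$.

\subsection{Monotonicity in the planning timescale}
Let $\Pi=\alpha_1\alpha_2$. Adding the two gains gives
\begin{equation}
 g_1+g_2=\frac2S\,\frac{\mathcal U}{\mathcal V},\qquad
 \mathcal U=4\Pi+1+p,\qquad \mathcal V=4\Pi+2p-\frac{1-p^2}{S^2}.
\end{equation}
Using $\partial_\omega S=S/(2\Pi)$ and $\partial_\omega\Pi=(\alpha_1^2+\alpha_2^2)/(2\Pi)$, we find at fixed $p$
\begin{equation}
 \partial_\omega\ln(g_1+g_2)=-\frac{1+\chi}{2\Pi},\qquad
 \chi=\frac{4(\alpha_1^2+\alpha_2^2)(\mathcal U-\mathcal V)}{\mathcal U\mathcal V}+\frac{2(1-p^2)}{S^2\mathcal V}\ge0 .
 \label{eq:chi}
\end{equation}
The total derivative along $p(\omega)$ is at least this partial derivative, since both $p'$ and $\partial_p(g_1+g_2)$ are negative. Now $\sqrt{\ep}=(g_1+g_2)/(S-\rho)$, and Eq.~\eqref{eq:omegaprime} gives
\begin{align}
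 \frac{d}{d\rho}\ln\sqrt{\ep}
 &\ge\frac1{\tr B}\Big[1-\frac{\omega'}{2\Pi}\big(S+(1+\chi)\tr B\big)\Big]\nonumber\\
 &\ge\frac{4B_{11}B_{22}-\chi\rho\tr B}{4\Pi\tr B}.
 \label{eq:mono}
\end{align}
Here we used $S=\rho+\tr B$ and $4\Pi=\rho^2+2\rho\tr B+4B_{11}B_{22}$. Appendix~\ref{app:chi} proves that
\begin{equation}
 \chi\Big(\frac\rho{B_{11}}+\frac\rho{B_{22}}\Big)<4 .
 \label{eq:chibound}
\end{equation}
The last expression in Eq.~\eqref{eq:mono} is therefore positive. Thus $\ep$ increases strictly with $\rho$, and decreases strictly with $\tau$.

\section{Discussion and conclusions}
The order at which foresight breaks reciprocity is a property of the interaction network. For equal anchoring it is fixed by the shortest closed walks that distinguish the agents, and it can be arbitrarily high. Walk-regular networks are exactly those that admit reversible equilibria at all planning timescales. The fifth-order law is the member of this hierarchy in which walks of length two do not distinguish the agents, while anchoring or triangles do. Since no difference in individual parameters is needed, an agent's position alone can generate a stationary current.

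For two agents the qualitative picture now holds at all parameter values. There is one equilibrium. In reciprocal coordination with unequal anchoring, the current has a fixed direction and $\ep$ peaks at finite foresight. In conformist--contrarian coupling, $\ep$ decreases throughout. The five-agent example shows that the fixed direction does not extend to general networks.

Some questions remain open. For $N\ge3$ we have not proved uniqueness among all equilibria, although the classification in Sec.~\ref{sec:class} does not need it. On networks that are not walk-regular, we have continued the branch only through $\varepsilon\le1/16$. For unequal anchoring on general weighted networks, and at the exceptional interaction strength on regular graphs, we have not excluded cancellations through seventh order. Nonlinear strategies, nonquadratic costs, and unequal noise intensities are outside the present analysis.

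\appendix
\section*{Appendices}
\section{Low orders with unequal anchoring}\label{app:orders}
The $\tau^2$ term of Eq.~\eqref{eq:series} is $Y_1=\Dg(WK)L=-\Dg(W^2)L$, which gives Eq.~\eqref{eq:o3}.

Assume now that $\Dg(W^2)=qI$, and set $H=\Dg(WKW)$. Then
\[
 Y_1=-qL,\qquad \Dg(K)=I+\beta,\qquad \Dg(WK)=-qI,\qquad \Dg(WK^2)=-q(I+\beta)-H .
\]
The $\tau^4$ term is
\begin{align*}
 Y_2&=\Dg(K)Y_1+Y_1K+\Dg(WY_1)L-2\big[\Dg(WK)LK+\Dg(WK^2)L\big]\\
 &=qLK+\big[q(I+\beta)+q^2I+2H\big]L .
\end{align*}
Since $LK+\beta L$ is symmetric, $Y_2-Y_2^T=-2[H,W]$. This gives Eq.~\eqref{eq:o5}.

Assume further that $H$ is scalar. Write $F\sim G$ if $F-G$ is a symmetric matrix plus a diagonal matrix times $L$. Such differences do not affect $F_{ij}-F_{ji}$ when $W_{ij}=0$. In particular, $LK\sim0$. The $\tau^6$ term is $Y_3=\mathcal T_1-2\mathcal T_2+5\mathcal T_3$, where
\begin{align*}
 \mathcal T_1&=\Dg(K)Y_2+\Dg(Y_1)Y_1+Y_2K+Y_1^2+\Dg(WY_2)L\ \sim\ q(2\beta LK+LK^2),\\
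 \mathcal T_2&=\Dg(K^2)Y_1+\Dg(K)Y_1K+Y_1K^2+\Dg(WY_1)LK\\
 &\qquad+\Dg(WK)LY_1+\Dg(WKY_1+WY_1K)L\ \sim\ -q(\beta LK+LK^2),\\
 \mathcal T_3&=\Dg(WK)LK^2+\Dg(WK^2)LK+\Dg(WK^3)L\ \sim\ -q(\beta LK+LK^2).
\end{align*}
Thus $Y_3\sim-q(\beta LK+2LK^2)$. Substituting $L=K-\beta$ gives $\beta LK\sim\beta K^2$ and $LK^2\sim-\beta K^2$, so $Y_3\sim q\beta K^2$. For $i\ne j$ with $W_{ij}=0$, we have $(K^2)_{ij}=(W^2)_{ij}$. Equation~\eqref{eq:o7} follows.

\section{Convergence and stability uniformly in $N$}\label{app:range}
For equal anchoring, put $Z'=Z-(1+\beta_0)I=Y-W$, so that $M^2=I/(4\varepsilon)+Z'$. The derivation of Eq.~\eqref{eq:series} holds with $(\tau^2,Z,K)$ replaced by $(\varepsilon,Z',-W)$, and with the same $Y$ and $L$. So does the induction in Sec.~\ref{sec:hier}.

For complex $|\varepsilon|\le1/16$ and $\|Y\|\le3/4$, we have $|\varepsilon|\,\|Z'\|\le x\equiv7/64$. The Catalan generating function gives
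\begin{equation}
 \sum_{n\ge1}(n+1)C_nx^n=\frac13,\qquad \sum_{n\ge1}nC_nx^n=\frac4{21}.
 \label{eq:sums}
\end{equation}
Taking a diagonal part does not increase the operator norm, and $\Dg(W)=0$. The right-hand side of Eq.~\eqref{eq:series} therefore has norm at most
\[
 \frac13\cdot\frac34+2\cdot\frac4{21}=\frac{53}{84}<\frac34 .
\]
The strict inequality persists for slightly larger $|\varepsilon|$.

By the Earle--Hamilton theorem \cite{earle}, a holomorphic map of a bounded domain into a subset at positive distance from its boundary has a unique fixed point, to which the iterates converge. The iterates starting from $Y=0$ are bounded, holomorphic in $\varepsilon$, and real for real $\varepsilon$. By Vitali's theorem their limit has the same properties. Cauchy's estimate bounds its $n$th Taylor coefficient by $\frac34\,16^n$, and summing the tail gives Eq.~\eqref{eq:uniform}.

It remains to check that $B$ is positive stable. Let $\lambda$ be an eigenvalue of the principal square root $M$, with eigenvector $\bm v$. Expand $R_{ii}$ and $(WR)_{ii}$ as in Sec.~\ref{sec:branch}. Equation~\eqref{eq:sums} gives
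\[
 |R_{ii}/\sqrt\varepsilon-1|\le\tfrac13,\qquad |(WR)_{ii}|/\sqrt\varepsilon\le\tfrac4{21},
\]
so $|\xi_i|\le2/7$. By Eq.~\eqref{eq:mode},
\[
 (\lambda^2-\mu)\sum_i\frac{|v_i|^2}{1-\xi_i}=\bm v^\dagger L\bm v\ge0 .
\]
The sum has positive real part, so $\operatorname{Re}\lambda^2\ge\mu$. Since $\operatorname{Re}\lambda>0$, we conclude that $\operatorname{Re}\lambda\ge\sqrt\mu>\rho/2$.

\section{Existence and uniqueness in two-agent reciprocal coordination}\label{app:unique}
Let $s=+1$. At an equilibrium $p>0$ and $\det M>0$, so $\zeta\equiv p/(\alpha_1\alpha_2)$ lies in $(0,1)$. Multiplying Eq.~\eqref{eq:linear} by $g_j$ and using $\alpha_i^2=1+\mu_i-2p$ gives
\begin{equation}
 (\alpha_j-g_j)^2=(\alpha_1\alpha_2-p)^2-\mu_i\alpha_j^2 .
 \label{eq:kal}
\end{equation}
In terms of $y_i=(1-g_j/\alpha_j)/(1-\zeta)$, this is
\[
 y_i^2=\alpha_i^2-\frac{\mu_i}{(1-\zeta)^2}=1-\delta_i,\qquad
 \delta_i\equiv2p+\mu_i\frac{\zeta(2-\zeta)}{(1-\zeta)^2}>0 .
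\]
The condition $g_1g_2=p$ becomes
\[
 (1-y_1)(1-y_2)=\zeta y_1y_2 .
\]
Since $|y_i|<1$, the left-hand side is positive, and so $y_1y_2>0$. If both $y_i$ were negative, the left-hand side would exceed one while the right-hand side would not. Hence $y_i=\sqrt{1-\delta_i}>0$. Using $1-y_i=\delta_i/(1+y_i)$, we obtain a single equation for $p$:
\begin{equation}
 \Phi(p)\equiv\frac{\delta_1}{p}\,\delta_2\prod_{i=1}^2\frac{\alpha_i}{y_i}\,\frac1{1+y_i}=1 .
 \label{eq:Phi}
\end{equation}

As $p$ increases from zero, $\alpha_i$ decreases, while $\zeta/p$, $\zeta$, $\delta_i/p$, and $\delta_i$ increase. The conditions $\zeta<1$ and $\delta_i<1$ thus define an interval $0<p<p_*\le1/2$. Because $\delta_i$ diverges as $\zeta\to1$, some $y_i$ vanishes at $p_*$. On this interval, $y_i$ decreases, and so does
\[
 \frac{y_i^2}{\alpha_i^2}=1-\frac{\mu_i}{\alpha_i^2(1-\zeta)^2}.
\]
Every factor in Eq.~\eqref{eq:Phi} therefore increases, and $\Phi'>0$. Also $\Phi\to0$ as $p\to0$, and $\Phi\to\infty$ as $p\to p_*$. There is exactly one root. By the implicit function theorem it is analytic in $\mu_1,\mu_2>0$.

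Conversely, given this root, define $g_j=\alpha_j[1-(1-\zeta)y_i]\in(0,\alpha_j)$. Then $g_1g_2=p$ and Eq.~\eqref{eq:kal} hold. Dividing by $g_j$ recovers Eq.~\eqref{eq:linear}, and hence a solution of Eq.~\eqref{eq:six}.

The resulting $M$ has positive trace, positive determinant, and negative off-diagonal entries. Its eigenvalues are therefore real and positive, and the smaller one, $\lambda$, has a positive eigenvector $\bm v$. Equation~\eqref{eq:mode} reads
\[
 (\lambda^2-\mu_i)v_i=\Big(1-\frac{g_j}{\lambda+\alpha_j}\Big)(v_i-v_j).
\]
Choosing $i$ with $v_i\ge v_j$ gives $\lambda^2\ge\mu_i>\rho^2/4$. Thus $B$ is positive stable, and the solution is an equilibrium.

\section{The conformist--contrarian inequality}\label{app:chi}
Let $\kappa=4\min_i\alpha_i^2\ge4$, so that $S^2\ge4\Pi\ge\kappa$. For $0\le p\le1$,
\[
 0\le\mathcal U-\mathcal V\le1+\frac1\kappa,\qquad
 \mathcal U\mathcal V\ge(4\Pi+1)\Big(4\Pi-\frac1{S^2}\Big)\ge16\Pi^2,\qquad
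 \mathcal V>\frac\kappa2 .
\]
Since $(\alpha_1^2+\alpha_2^2)/\Pi^2\le8/\kappa$, Eq.~\eqref{eq:chi} gives
\[
 \chi<\frac2\kappa\Big(1+\frac1\kappa\Big)+\frac4{\kappa^2}=\frac2\kappa+\frac6{\kappa^2}<\frac2{\kappa-3}.
\]
Now let $c=\min_iB_{ii}>0$. Then $\kappa=(\rho+2c)^2$, and Eq.~\eqref{eq:six} gives $c(c+\rho)=1+\min_i\beta_i+2p>1$. Therefore
\[
 \kappa-3>\frac{(\rho+2c)^2}{c(c+\rho)}-3=\frac{\rho^2+\rho c+c^2}{c(c+\rho)}>\frac\rho c .
\]
It follows that $\rho/B_{11}+\rho/B_{22}<2(\kappa-3)$. Multiplying the two bounds proves Eq.~\eqref{eq:chibound}.

\end{document}
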